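# Exact Hopf bifurcation, stable spinning gears, and bifurcation delay for a confined ferrofluid droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crossed magnetic fields can turn a ferrofluid droplet in a Hele-Shaw cell into a spinning gear. Yu and Christov described the onset of this state, and its delay under a field ramp, through a two-mode truncation. Here the untruncated free-boundary problem is treated rigorously. Rotating waves with any number $k$ of teeth bifurcate from the circle, and their Landau coefficient is found in closed form. It differs from the truncated coefficient and can have either sign. Near onset, a gear has at least $2(k-1)$ unstable directions. In strong, nearly balanced fields, we determine the amplitudes at which it becomes nonlinearly stable against all small perturbations. Such amplitudes exist for every $k\ge2$ if the susceptibility is at most $2/(k-1)$. Finally, the corrected amplitude equation is shown to hold with small relative error, for all time, under any near-critical field protocol. Delay and reversal laws for the full problem follow.

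## I. Introduction

The interface of a ferrofluid can be shaped remotely by a magnetic field [1]. In a Hele-Shaw cell, a radial field produces stationary polygonal droplets [2], whose stability has been examined with truncated mode-coupling equations [3]. Yu and Christov [4] added an azimuthal field and found, in simulations, droplets that rotate without changing shape. Unstable evolution in this configuration was studied by Oliveira *et al.* [5].

In a second paper, Yu and Christov [6] kept two harmonics of a second-order expansion and reduced them to a Hopf normal form. They found a supercritical bifurcation for their chosen parameters and used the amplitude equation to predict bifurcation delay and hysteresis. Three points remained unresolved. A second-order expansion omits cubic terms that enter the normal form at leading order. Stability was tested only against harmonics of the fundamental mode. Also, the amplitude equation was not accompanied by an error bound.

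Related problems have been analyzed without truncation. Álvarez-Lacalle *et al.* [7] showed that stationary Saffman–Taylor patterns bifurcate subcritically. Rigorous constructions exist for equilibria in rotating cells [8], static ferrofluid patterns [9], and translating Muskat bubbles [10]. Bifurcation delay [11] has been studied in infinite dimensions by center manifold [12] and asymptotic [13] methods. To our knowledge, none of this work proves that spinning ferrofluid droplets exist or are stable.

We address all three points for the full problem, which is stated in Sec. II. Section III gives the exact bifurcation, Sec. IV establishes stability without symmetry assumptions, and Sec. V treats time-dependent fields. Conclusions are drawn in Sec. VI, and Appendices A–E contain the proofs. All quoted numbers are evaluations of closed formulas.

## II. Formulation of the free-boundary problem

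We use the model of Refs. [4,6], rescaled so that the undisturbed radius $R$ becomes 1. Let $\chi>0$ be the susceptibility, and set

$$a=\mathrm{N_{Ba}}/R>0,\qquad b=\mathrm{N_{Br}}R^3>0,\qquad \gamma=2\chi\sqrt{ab},\qquad \mu=1-2a+2(1+\chi)b .$$

The velocity is $-\nabla\phi$, with $\phi$ harmonic in the droplet. On the interface $r=e^{\eta(\theta,t)}$, Eqs. (14) and (15) of Ref. [4] give $\phi=P$, where

$$P=e^{-\eta}\frac{1+\eta'^2-\eta''}{(1+\eta'^2)^{3/2}}-ae^{-2\eta}-be^{2\eta}-\chi\frac{(\sqrt b\,e^{\eta}-\sqrt a\,e^{-\eta}\eta')^2}{1+\eta'^2}. \tag{1}$$

Primes denote $\partial_\theta$. In the conformal coordinates $(\theta,\log r)$, the droplet is a half-cylinder with Dirichlet–Neumann operator $G(\eta)$. The kinematic condition becomes

$$u_t=F(u):=-G(\eta)P,\qquad u=\tfrac12(e^{2\eta}-1). \tag{2}$$

Area conservation means that $u$ has zero mean. Subscripts $j,k,n$ on functions of $\theta$ denote Fourier coefficients. The linearization $\Lambda$ about the circle has eigenvalues

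$$\Lambda_j=|j|(\mu-j^2-i\gamma j),\qquad j\ne0,$$

so mode $k$ is critical at $\mu=k^2$.

We write $\|u\|_s^2=\sum_j|j|^{2s}|u_j|^2$, $\|u\|=\|u\|_4$, and $\|u\|_\pm=\|u\|_{4\pm3/2}$. A rotating wave is called *stable* if solutions with the same area that start close to it in $H^4$ exist globally, stay close, and converge exponentially to a phase shift of it.

## III. Traveling wave solutions and the exact Hopf bifurcation

Fix $k\ge1$. With $b$ and $\gamma$ evaluated at $\mu=k^2$, define

$$\begin{aligned}
M&=\tfrac32(k^2-1)+4a+\chi(b-a)k^2,\\
N&=3-9k^2-8a+4\chi(b-a)k^2,\\
K&=-\tfrac32(k^2-1)(k^2-3)+16a+2\chi(a+b)k^2 .
\end{aligned}$$

Appendix B shows that the normal form $\dot Z=\Lambda_kZ+\ell|Z|^2Z$ of Eq. (2) has $\operatorname{Re}\ell=-kL$, where

$$L=K+\frac{N(3M+\gamma^2)+2(k-1)\gamma^2(M-3k^2)}{9k^2+\gamma^2}. \tag{3}$$

**Theorem 1.** *Given $k$, $\chi$ and $a_0>0$, there is $\varepsilon_0>0$ such that, for all $a\ge a_0$ and $0<\varepsilon<\varepsilon_0$, Eq. (2) has a $k$-fold symmetric solution $u=U(\theta-ct)$ with*

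$$U=2\varepsilon\cos k\theta+O(\varepsilon^2),\qquad \mu=k^2+L\varepsilon^2+O(a\varepsilon^4),\qquad c=\gamma k+O(a\varepsilon^2),$$

*uniformly in $a$. For fixed $a$ and sufficiently small $\varepsilon$, the following hold.*

*(i) If $L>0$, the wave is stable against $k$-fold symmetric perturbations. Without that restriction, it has exactly $2(k-1)$ unstable eigenvalues.*

*(ii) If $L<0$, it has exactly $2k-1$ unstable eigenvalues.*

The proof is in Appendix C.

### A. Comparison with the truncated model

The parameters of Ref. [6] are $k=7$, $a=\chi=1$ and $b=25/2$. They give $\gamma^2=50$, $M=1279/2$, $N=1808$ and $K=-1973$. Hence

$$\operatorname{Re}\ell=-20200635/491\approx-41142 .$$

In the notation of Ref. [6], the truncated coefficient is $Q=\operatorname{Re}[a_2b_4/(2i\omega-b_1)]$. The coupling functions of Ref. [4] give $a_2=-10598-490i\gamma$, $b_4=9982+147i\gamma$ and $2i\omega-b_1=2058+98i\gamma$, so $Q\approx-51299$.

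The supercriticality found in Ref. [6] is therefore confirmed. However, the true amplitude is about 12% larger than predicted there, however close the system is to onset. The gear also has twelve unstable eigenvalues, which a calculation restricted to harmonics of $k$ cannot detect.

### B. Supercritical and subcritical regimes

Let $\zeta=\chi/(1+\chi)$. As $a\to0$, Eq. (3) tends to

$$\frac{(k^2-1)^2}{6k^2}\left[2\zeta^2k^4+3\zeta k^2-9(k^2+1)\right].$$

For $k\ge2$ this is negative when $\chi=0$, in line with Ref. [7]. In weak azimuthal fields, it is thus the magnetic traction that makes saturation possible.

For $\chi=1$, substituting $b=a/2+(k^2-1)/4$ gives $(9k^2+\gamma^2)L=p(a)=\sum_{i=0}^3p_ia^i$, with

$$\begin{aligned}
p_0&=\tfrac34(k^2-1)^2(k^4-15k^2-18),\\
p_1&=\tfrac12\left[k^4(k-4)(k^2-3k-20)+k^3+2k^2+6k+141\right],\\
p_2&=4k^4+2k^3-16k^2-14k-93,\\
p_3&=2k(4-k)(k+2).
\end{aligned}$$

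For every $k\ge2$, this polynomial has exactly one positive root $a_*$:

- For $k=2$, $p$ increases from $p_0<0$, because $p_2^2<3p_1p_3$.
- For $k=3,4$ and $k\ge7$, the coefficients change sign once, and Descartes' rule applies.
- For $k=5,6$, $p/a^2$ decreases strictly, because $2p_0>20|p_1|$ and $|p_1|<400|p_3|$.

Consequently, the bifurcation is supercritical for $a>a_*$ when $k=2,3,4$, and for $a<a_*$ when $k\ge5$. It is subcritical on the other side of $a_*$. For example, $33<a_*<34$ when $k=7$.

For $k=4$, $L$ is nearly zero: it tends to $-75/32$ as $a\to0$ and equals $540/161$ at $a=1$. This is consistent with the failure of $k=4$ to saturate in the simulations of Ref. [4], although those were run far from onset.

For $k=1$, $p=9a(12-13a+2a^2)$. This mode is the first to destabilize the circle. Whenever $p>0$, it produces a stable off-center droplet that circles the axis.

## IV. Stability against arbitrary perturbations

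For large $a$, $L$ grows in proportion to $a$. A wave of amplitude $O(a^{-1/2})$ then lies at a finite distance from onset in $\mu$, and it can damp the competing modes. The field components are nearly balanced in this regime, since $(1+\chi)b-a=O(1)$. The mechanism resembles Eckhaus restabilization [14] and the ordering of waves by strong dispersion [15].

Set $d=\chi\zeta$, $\beta=\chi+\zeta$, and

$$\Theta=2k^2(\beta-kd)=2k^2\zeta\,[2-(k-1)\chi].$$

Since $\gamma^2\sim4da^2$, Eq. (3) gives

$$L_\infty:=\lim_{a\to\infty}L/a=\Theta+8k-2dk^2 .$$

The effect of the wave on mode $j\ge1$, $j\ne k$, is measured by

$$\Delta_j=\begin{cases}\Theta-8+16(k-j)\left(1+\dfrac1k+\dfrac kj\right)+4dk\,[(k+1)(k-j)-k], & j<k,\\[3mm]
\Theta+8-\left[8(k-1)-2dk^2\right]\dfrac{j-k}{j}, & j>k .\end{cases} \tag{4}$$

**Theorem 2.** *Fix $A>0$ and take the wave of Theorem 1 with $\varepsilon^2=A/a$, so that $\mu\to k^2+L_\infty A$ as $a\to\infty$. Suppose that*

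$$L_\infty>0\qquad\text{and}\qquad \Delta_jA>k^2-j^2\quad\text{for all } j\ge1,\ j\ne k. \tag{5}$$

*Then, for all sufficiently large $a$, the wave is stable, with no symmetry imposed on the perturbation. The threshold on $a$ is uniform on compact sets of $A$ satisfying (5). If any inequality in (5) is strictly reversed, the wave is linearly unstable for all large $a$.*

The proof is in Appendices C and D. The limit is singular, because surface tension carries the highest derivative and is small compared with the magnetic terms.

**Corollary.** *Let $k\ge2$ and $0<\chi\le2/(k-1)$. For all sufficiently large $a$, every gear with $k/12\le a\varepsilon^2\le k/4$ is stable.*

*Proof.* Here $\Theta\ge0$ and $dk\le4k/(k^2-1)<4$, so $L_\infty>0$. For $j<k$, Eq. (4) gives $\Delta_j\ge32(k-j)-8\ge24(k-j)$. Hence $\Delta_jA\ge2k(k-j)>k^2-j^2$. For $j>k$, it gives $\Delta_j>-8(j-k)$. Hence $\Delta_jA>-2k(j-k)>k^2-j^2$. ∎

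For $\chi=1$, condition (5) can be solved completely. When $k\le3$, all $\Delta_j$ are positive, and we obtain:

| $k$ | $L_\infty$ | $\Delta_j$ for $j<k$ | Stable range as $a\to\infty$ |
|---|---|---|---|
| 1 | 9 | none | $\mu>1$ |
| 2 | 16 | $56$ | $\mu>34/7$ |
| 3 | 15 | $482/3,\ 130/3$ | $\mu>279/26$ |

Thus three stable rotating states coexist at any fixed $\mu>279/26$ once $a$ is large. For $k\ge5$, $L_\infty<0$ and the waves are unstable in this scaling. The case $k=4$ has $L_\infty=0$ and is left undecided.

## V. Time-dependent fields

Fix a critical point $(a_c,b_c)$ with $\mu=k^2$ and $L>0$. Put $q=kL$ and $\lambda(t)=k[\mu(t)-k^2]$. The corrected amplitude equation $\dot\alpha=\lambda\alpha-q\alpha^3$, with $\alpha(0)=X$, has the solution

$$\alpha^{-2}=e^{-2\Gamma(t)}\left[X^{-2}+2q\int_0^te^{2\Gamma(s)}\,ds\right],\qquad \Gamma(t)=\int_0^t\lambda(s)\,ds. \tag{6}$$

**Theorem 3.** *There are $C,\delta_0>0$ with the following property for $0<\delta<\delta_0$. Let $a(t)$ and $b(t)$ be any continuous functions with $|a-a_c|+|b-b_c|\le\delta$. Let $u(0)=2X\cos k\theta+v_0$ be $k$-fold symmetric, where $v_0$ contains only modes $|j|\ge2k$, $0<X^2\le\delta$, and $\|v_0\|\le X$. Then the solution of Eq. (2) is global, and*

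$$\sup_{t\ge0}\left|\frac{|u_k(t)|}{\alpha(t)}-1\right|\le C(\delta+\|v_0\|). \tag{7}$$

The proof is in Appendix E. The protocol need not be slow. Because the error is relative, Eq. (7) remains informative while the amplitude is exponentially small, which is the stage that determines the delay. Below we take $v_0=0$.

### A. Bifurcation delay time

Let $\lambda=-\lambda_0+It$ rise to $\lambda_f>\lambda_0>0$ within the admissible range, and let $\alpha_s^2=\lambda/q$. As $I\to0$ with the other parameters fixed, Laplace's method applied to Eq. (6) gives, for $\lambda\ge\lambda_0/2$,

$$\frac{\alpha_s^2}{\alpha^2}=[1+O(I)]\left[1+\frac{\lambda}{\lambda_0}\Big(1+\frac{\lambda_0}{qX^2}\Big)e^{(\lambda_0^2-\lambda^2)/I}\right].$$

Fix $\rho\in(0,1)$ and take $\delta$ small. Let $t_e$ be the first time in this range at which $|u_k|=\rho\alpha_s$. By Eq. (7), this occurs at $\lambda=\lambda_0+O(I)$, and solving for it yields

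$$t_e=\frac{2\lambda_0}{I}+\frac1{2\lambda_0}\left\{\log\left[\frac{\rho^2}{1-\rho^2}\Big(1+\frac{\lambda_0}{qX^2}\Big)\right]+O(\delta)+o(1)\right\}.$$

### B. Reversal of the field

Now lower $\lambda$ from $\lambda_f$ to $-\lambda_0$ at the same rate. If $\alpha_f$ is the amplitude at the turning point, Eq. (6) gives the final value

$$\alpha^{-2}=e^{(\lambda_0^2-\lambda_f^2)/I}\alpha_f^{-2}+\frac{2q}{I}e^{\lambda_0^2/I}\int_{-\lambda_0}^{\lambda_f}e^{-s^2/I}\,ds .$$

Since $\alpha_f^2\to\lambda_f/q$, the first term is negligible. The droplet therefore returns with

$$|u_k|^2=\frac1{2q}\sqrt{\frac I\pi}\;e^{-\lambda_0^2/I}\,[1+O(\delta)+o(1)].$$

To this accuracy, the cycle erases both the initial amplitude and the turning point.

### C. Other protocols

Reference [6] asks how saturation can be proved for nonlinear protocols. Suppose that $\lambda>0$ and $|\dot\lambda|\le2\vartheta\lambda^2$ with $\vartheta<1$. Then $\Gamma\to\infty$, and $\Xi=\alpha_s^2/\alpha^2$ obeys

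$$\frac{d\Xi}{d(2\Gamma)}=1-\Big(1-\frac{\dot\lambda}{2\lambda^2}\Big)\Xi .$$

By comparison, all limit points of $1/\Xi$ lie in $[1-\vartheta,1+\vartheta]$. For any admissible protocol of this kind, Eq. (7) then gives

$$\limsup_{t\to\infty}\left|\frac{|u_k|^2}{\alpha_s^2}-1\right|\le\vartheta+O(\delta).$$

## VI. Discussion and conclusion

The Hopf scenario of Ref. [6] holds for the full Hele-Shaw problem, with a corrected coefficient and only where $L>0$. Near onset, a gear with $k\ge2$ is stable only within its own symmetry class. Strong, nearly balanced fields remove this restriction on the amplitude range (5). The amplitude equation, with the corrected coefficient, describes delay and reversal with a controlled error.

The results have limits. The field strength required in Theorem 2 is not quantified, and the stable gears have small amplitude. The stability of the finite-amplitude seven-tooth gears simulated at $\chi=1$ in Refs. [4,6] is not settled. Theorem 3 assumes $k$-fold symmetry, which is no restriction only for $k=1$, and it does not estimate the phase.

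## Appendix A: Functional setting

For $s=7/2,9/2,\dots$, the map $\eta\mapsto G(\eta)$ is analytic from a neighborhood of $0$ in $H^s$ into the bounded operators $H^s\to H^{s-1}$ [16]. The operator $G$ is symmetric and annihilates constants. Also, $G(0)=|\partial|$, the multiplier $|j|$.

Since $P$ is affine in $u''$, we can write $P''=\sum_{i=1}^4c_i(u,u',u'')\,\partial^iu$ with analytic $c_i$. Multiplication by $H^2$ functions is bounded on $H^{3/2}$. Hence, for small $u\in H^4$,

$$F(u)=\mathcal A(u)u,\qquad \mathcal A(u)v=-G(\eta)\,\partial^{-2}\sum_ic_i\,\partial^iv, \tag{A1}$$

where $\partial^{-2}$ discards the mean. The operator $\mathcal A(u):H^{11/2}\to H^{5/2}$ is analytic in $(u,a,b)$, and $\mathcal A(0)=\Lambda$. By the symmetry of $G$, each Fourier coefficient of $F$ is analytic in $u\in H^4$.

The term $i=4$ equals $-|\partial|^3+O(\|u\|)$ and does not depend on the fields. The other terms are bounded from $H^{9/2}$ to $H^{5/2}$. Thus $-\mathcal A(u)$ has maximal $L^2$-regularity on a field-independent neighborhood of $0$, with trace space $H^4$. For fields in a compact set, contraction about $\Lambda$ solves Eq. (2) on unit time intervals for small data. Solutions therefore continue as long as $\|u\|$ stays small.

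We use Theorem 2.1 of Ref. [17]. For a $C^1$ quasilinear problem with maximal regularity, suppose that the equilibria near a given one form a $C^1$ manifold tangent to the kernel of the linearization. Suppose also that $0$ is semisimple and the remaining spectrum lies in the open left half-plane. Then the equilibrium is stable in the trace space, and nearby solutions converge exponentially to points of the manifold.

## Appendix B: The Landau coefficient

For $n\ge1$, the function $f=e^{n(\eta-i\theta)}$ is the trace of the harmonic function $r^ne^{-in\theta}$, and $Gf=if'$. Testing Eq. (2) against $f$ gives a moment identity of the kind used in Refs. [18,19]:

$$\left[\mathcal R\,e^{n\eta}\right]_n=0,\qquad \mathcal R:=u_t-iP'. \tag{B1}$$

Note that $\mathcal R_n=\dot u_n+nP_n$ and $\mathcal R_0=0$.

At $\mu=k^2$, up to a constant and quartic terms,

$$\begin{aligned}
P={}&-\eta''-k^2\eta+\gamma\eta'+(\tfrac32-k^2-4a)\eta^2+\eta\eta''+[\chi(b-a)-\tfrac12]\eta'^2\\
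&+(\tfrac12-\tfrac23k^2)\eta^3-\tfrac12\eta^2\eta''+[\tfrac12+2\chi(a+b)]\eta\eta'^2+\tfrac32\eta'^2\eta''-\gamma\eta'^3 .
\end{aligned}$$

Put $\eta_k=z$, $\eta_{2k}=yz^2$, and $\dot z=-i\gamma k^2z+\ell|z|^2z$. The area constraint gives $\eta_0=-2|z|^2$. Through third order,

$$\begin{aligned}
u_k&=z+2(y-1)|z|^2z, & P_k&=i\gamma kz+(Ny+K-3i\gamma k^3)|z|^2z,\\
u_{2k}&=(y+1)z^2, & P_{2k}&=[(3k^2+2i\gamma k)y-M]z^2 .
\end{aligned}$$

At first order, $\mathcal R_k=0$ and $\mathcal R_{-k}=2i\gamma k^2\bar z$. At second order, Eq. (B1) with $n=2k$ gives $\mathcal R_{2k}=0$, so

$$y=\frac{M+i\gamma k}{3k^2+i\gamma k}.$$

At third order, Eq. (B1) with $n=k$ reads $\mathcal R_k+(ky+k^2/2)z^2\mathcal R_{-k}=0$. That is,

$$\ell-2i\gamma k^2(y-1)+k(Ny+K-3i\gamma k^3)+2i\gamma k^3y+i\gamma k^4=0 .$$

Therefore

$$\ell=-k\left\{[N+2i\gamma k(k-1)]\,y+K-2i\gamma k(k^2-1)\right\},$$

whose real part gives Eq. (3). Replacing $z$ by $Z=u_k$ leaves $\ell$ unchanged, because $\Lambda_k$ is imaginary.

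## Appendix C: Existence and spectrum of the waves

Set $\nu=1/a\le1/a_0$, $m=\nu(\mu-k^2)$ and $\tau=at$. A tilde denotes division by $a$. Then

$$\tilde b=\frac{1+\nu(k^2-1)/2+m/2}{1+\chi},$$

and $\tilde P$ is $\nu$ times the curvature plus a function of $(u,u')$ that is analytic in $(\nu,m)$. Let $\gamma_\nu$ be the value of $\tilde\gamma$ at $m=0$, so that $\gamma_\nu\ge\gamma_0=:g=2\sqrt d$. All constants below are independent of $\nu$.

**Step 1: Existence.** Let $X_\nu^s$ have the norm $\|u\|_{s+1}+\nu\|u\|_{s+2}$. The map $\tilde F:X^s_\nu\to H^{s-1}$ is analytic and bounded on a ball independent of $\nu$. At $u=0$, $m=0$ and $\tilde c=k\gamma_\nu$, the linearization of $\tilde F(u)+\tilde cu'$ is the multiplier

$$\mathsf D^\nu_j=\nu|j|(k^2-j^2)-i\gamma_\nu\,j(|j|-k).$$

For $|j|\ne k$, we have $j^2+\nu|j|^3\le C|\mathsf D_j^\nu|$.

Insert $U=\varepsilon(2\cos k\theta+w)$, with $w$ $k$-fold symmetric and $w_{\pm k}=0$, into $\tilde F(U)+\tilde cU'=0$, and divide by $\varepsilon$. At $\varepsilon=0$, the $k$th coefficient is $km+ik(\tilde c-k\tilde\gamma)$. The derivative with respect to $(w,m,\tilde c)$ is therefore uniformly invertible.

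The implicit function theorem with $s=9/2$ gives a uniformly analytic branch, and in particular $\|U\|_+\le C\varepsilon$. Rotation by $\pi/k$ shows that $m$ and $\tilde c$ are even in $\varepsilon$. By Appendix B, the $k$th equation is $\Lambda_k+ikc+\ell\varepsilon^2=O(a\varepsilon^4)$. This proves the expansions in Theorem 1.

**Step 2: Eigenvalues in a bounded set.** The linearization in the rotating frame is

$$\mathcal L=\mathrm d\tilde F(U)+\tilde c\,\partial=\mathsf D^\nu+\varepsilon V_1+\varepsilon^2V_2+O(\varepsilon^3),$$

uniformly as an operator $X_\nu^{7/2}\to H^{5/2}$. It has compact resolvent and preserves each class of wavenumbers modulo $k$. The operator $V_1$ shifts wavenumbers by $\pm k$.

Within a class, the numbers $j(|j|-k)$ are distinct, except for $j=\pm k$. Indeed, a coincidence between wavenumbers of equal sign requires $|j|+|j'|=k$, and congruence then forces $j=j'$. For opposite signs it requires $j^2+j'^2=k(|j|+|j'|)$ with $|j|+|j'|=nk$. This implies $n\le2$. The case $n=1$ is impossible, and $n=2$ gives $|j|=|j'|=k$.

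For $\sigma$ in a bounded set and away from the $\mathsf D^\nu_j$ of a class, $(\mathsf D^\nu-\sigma)^{-1}:H^{5/2}\to X^{7/2}_\nu$ is uniformly bounded on that class. Analytic perturbation theory [20] thus applies uniformly in $\nu$. The spectrum in any fixed disk consists of perturbations of finitely many $\mathsf D_j^\nu$. For $|j|\ne k$, these are

$$\sigma_j=\mathsf D^\nu_j+\varepsilon^2\sigma_j^{(2)}(\nu)+O(\varepsilon^3),\qquad \sigma_{-j}=\bar\sigma_j.$$

The coefficient $\sigma_j^{(2)}$ involves finitely many matrix entries and is smooth up to $\nu=0$. Appendix D shows that $\operatorname{Re}\sigma_j^{(2)}(0)=-j\Delta_j$ for $j>0$. Hence

$$\operatorname{Re}\sigma_j=\nu j(k^2-j^2)-j\Delta_j\varepsilon^2+O(\nu\varepsilon^2+\varepsilon^3). \tag{C1}$$

The pair $j=\pm k$ is handled by exchange of stability [21]. Its two-dimensional spectral subspace contains $U'\in\ker\mathcal L$. Differentiating along the branch gives

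$$\mathcal L\,\partial_\varepsilon U=-(\partial_\varepsilon m)\,\partial_m\tilde F-(\partial_\varepsilon\tilde c)\,U' .$$

Modulo $U'$, we have $\partial_\varepsilon U=2\cos k\theta+O(\varepsilon)$ and $\partial_m\tilde F=2k\varepsilon\cos k\theta+O(\varepsilon^2)$. Projecting onto the subspace shows that its eigenvalues are

$$0\qquad\text{and}\qquad-2k\nu L\varepsilon^2+O(\varepsilon^3). \tag{C2}$$

**Step 3: No large unstable eigenvalues.** Suppose that $\varepsilon^2\le A\nu$. We show that every eigenvalue with $\operatorname{Re}\sigma\ge0$ satisfies $|\sigma|\le C_A$. The argument uses a normal-form correction of the energy, in the spirit of Ref. [22].

Separating the curvature from the magnetic terms gives

$$\mathcal L=\mathsf D^0+\varepsilon V-\nu|\partial|^3+\mathcal E,\qquad \|\mathcal Ev\|_-\le C(\nu+\varepsilon^2)\|v\|_{9/2}+C\nu\varepsilon\|v\|_+,$$

where $V=V_1|_{\nu=0}$. At $\nu=m=0$, up to a constant,

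$$\tilde P=gu'-2guu'-4u^2-du'^2+O(u^3).$$

The part of $G$ linear in $\eta$ is $G_1(\eta)\psi=-(\eta\psi')'-|\partial|(\eta|\partial|\psi)$ [23]. With $U_1=2\cos k\theta$, it follows that

$$Vv=|\partial|\left[fv'+(2gU_1'+8U_1)v\right]-gG_1(U_1)v'-gG_1(v)U_1',\qquad f=2gU_1+2dU_1'.$$

The operator $G_1(U_1)$ has finite rank, and $v\mapsto G_1(v)U_1'$ has order one. In the orthonormal Fourier basis of $H^4$, the nonzero entries of $V$ therefore have $n=j\pm k$ and satisfy

$$V_{nj}=ij|j|f_{n-j}+O(|j|).$$

Since $f$ is real, the leading terms cancel in $V+V^*$, whose entries are $O(|j|)$. For the same nonzero indices, $|j|\le C|\mathsf D^0_n-\mathsf D^0_j|$. Hence

$$S_{nj}=\frac{(V+V^*)_{nj}}{\mathsf D^0_n-\mathsf D^0_j},\qquad n=j\pm k,$$

defines a self-adjoint operator on $H^4$ that is bounded on every $H^s$. By construction, $S\mathsf D^0-\mathsf D^0S=-(V+V^*)$.

As $\mathsf D^0$ is skew-adjoint, the terms of order $1$ and $\varepsilon$ cancel in the $H^4$ pairing, leaving

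$$2\operatorname{Re}\langle(1+\varepsilon S)\mathcal Lv,v\rangle\le-\nu\|v\|_+^2+C(\nu+\varepsilon^2)\|v\|_{9/2}\|v\|_+$$

for small $\varepsilon$. If $\mathcal Lv=\sigma v$ with $\operatorname{Re}\sigma\ge0$, the left side is nonnegative. Then $\|v\|_+\le C(1+A)\|v\|_{9/2}$, and interpolation gives $\|v\|_+\le C_A\|v\|_-$. Finally, $|\sigma|\,\|v\|_-=\|\mathcal Lv\|_-\le C\|v\|_+$, which proves the claim.

**Step 4: Conclusion.** By Step 3, only the finitely many eigenvalues of Step 2 can be unstable. For fixed $\nu$ and $\varepsilon\to0$, Eqs. (C1) and (C2) give the counts in Theorem 1. For $\varepsilon^2=A\nu$ and $\nu\to0$, they give

$$a\operatorname{Re}\sigma_j\to j(k^2-j^2-\Delta_jA),$$

while $a$ times the second eigenvalue in (C2) tends to $-2kL_\infty A$. The convergence is uniform on compact sets of $A$. This proves the spectral assertions of Theorem 2.

In the stable cases, $0$ is algebraically simple and the rest of the spectrum lies in the open left half-plane. For Theorem 1(i), this holds in the symmetric subspace. Lyapunov–Schmidt reduction then confines the nearby equilibria of the rotating frame to a curve, which must consist of the rotations of $U$. The theorem quoted in Appendix A gives nonlinear stability. ∎

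## Appendix D: Coupling of the wave to mode $j$

At $\nu=0$, we have $m=L_\infty\varepsilon^2+O(\varepsilon^4)$. To the order needed, and up to a constant,

$$\tilde P=\tilde\gamma\eta'-m\eta-4\eta^2-d\eta'^2+2\beta\eta\eta'^2-g\eta'^3 .$$

The $O(\varepsilon^2)$ corrections to $\tilde\gamma$ and $\tilde c$ affect only $\operatorname{Im}\sigma_j^{(2)}$.

Let $E=e^{ik(\theta-\tilde c\tau)}$. The wave is $\eta=\varepsilon(E+\bar E)-2\varepsilon^2+\cdots$, and its second harmonic does not enter $\sigma_j^{(2)}$. For the wave, the rescaled $\mathcal R$ equals $2igk^2\varepsilon\bar E$ to leading order, and its second-order part contains only mode $-2k$. In the laboratory frame, perturb $\eta$ by

$$h=e^{ij\theta+(-igj^2+\varepsilon^2\sigma_2)\tau}\,(1+\varepsilon y_+E+\varepsilon y_-\bar E+\cdots),$$

so that $\operatorname{Re}\sigma_2=\operatorname{Re}\sigma_j^{(2)}(0)$.

Let $\hat u$ and $\hat P$ be the resulting perturbations of $u$ and $\tilde P$, and put $T^{\pm}=\hat u_\tau\mp i\hat P'$. Linearizing Eq. (B1) and its conjugate gives, for $n\ge1$,

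$$[(T^++n\mathcal Rh)e^{n\eta}]_n=0,\qquad [(T^-+n\bar{\mathcal R}h)e^{n\eta}]_{-n}=0 .$$

We omit the time exponentials from the coefficients. At order one, $T_j^+=0$ and $T^-_j=-2igj^2$. At order $\varepsilon$,

$$\hat u_{j\pm k}=\varepsilon(y_\pm+2),\qquad \hat P_{j\pm k}=\varepsilon[ig(j\pm k)y_\pm-8\pm2djk].$$

The identities give $T^+_{j+k}=0$. They also give $T^+_{j-k}=-2igk^2(j-k)\varepsilon$ if $j>k$, and $T^-_{j-k}=-2igj^2(j-k)\varepsilon$ if $j<k$. With $l=\min(j,k)$, these relations read

$$\begin{aligned}
-ig(j^2+k^2)(y_++2)+(j+k)[ig(j+k)y_+-8+2djk]&=0,\\
-ig(j^2-k^2)(y_-+2)+|j-k|\,[ig(j-k)y_--8-2djk]&=-2ig(j-k)l^2 .
\end{aligned}$$

Writing $x_\pm=\operatorname{Re}y_\pm$ and $Y_\pm=\operatorname{Re}(igy_\pm)$, we find

$$x_+=\frac{j^2+k^2}{jk},\quad Y_+=\frac{(j+k)(4-djk)}{jk},\quad x_-=l-\frac{j+k}{l},\quad Y_-=\operatorname{sgn}(k-j)\frac{4+djk}{l}.$$

Since $T^++T^-=2\hat u_\tau$, both cases give $\operatorname{Re}T^+_{j-k}=2\varepsilon(k^2-l^2)Y_-$.

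At order $\varepsilon^2$, the identity with $n=j$ is

$$T_j^++j\varepsilon\,T^+_{j-k}+2igk^2\varepsilon^2(jy_++j^2)=0 .$$

Here $T_j^+=\partial_\tau\hat u_j+j\hat P_j$, with

$$\begin{aligned}
\varepsilon^{-2}\operatorname{Re}\partial_\tau\hat u_j&=\operatorname{Re}\sigma_2-2j^2(Y_++Y_-),\\
\varepsilon^{-2}\operatorname{Re}\hat P_j&=16+4\beta k^2-L_\infty-[8+2dk(k+j)]x_+-[8+2dk(k-j)]x_- .
\end{aligned}$$

Taking real parts and substituting $x_\pm$ and $Y_\pm$ yields

$$L_\infty-\frac{\operatorname{Re}\sigma_2}{j}=4\beta k^2+\begin{cases}\dfrac{16k^2}{j}+8(k+1)-\dfrac{16j(k+1)}{k}-2dk\,[2j(k+1)+k], & j<k,\\[3mm]
16+\dfrac{8k(k-1)}{j}-2dk^3\Big(2+\dfrac1j\Big), & j>k.\end{cases}$$

Subtracting $L_\infty=8k+2\beta k^2-2d(k+1)k^2$ gives $\operatorname{Re}\sigma_2=-j\Delta_j$, with $\Delta_j$ as in Eq. (4). ∎

## Appendix E: Error bound for the amplitude equation

At the critical point, $\Lambda_{nk}\ne n\Lambda_k$ for $n=2,3$. We can therefore choose $y_2$ and $y_3$ so that

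$$\Phi(Z)=Ze^{ik\theta}+y_2Z^2e^{2ik\theta}+y_3Z^3e^{3ik\theta}+\text{c.c.},\qquad \dot Z=\Lambda_kZ+\ell|Z|^2Z,$$

solves Eq. (2) with residual $O(|Z|^4)$. By rotational equivariance, the $k$th coefficient of the residual is $O(|Z|^5)$. Moving the fields by $O(\delta)$, and updating $\Lambda_k$, adds $O(\delta|Z|^2)$ to the residual and $O(\delta|Z|^3)$ to its $k$th coefficient.

For the true solution, write $u=\Phi(Z)+w$ with $Z=u_k$, so that $w$ contains only modes $|j|\ge2k$. Initially, $\|w(0)\|\le\|v_0\|+CX^2\le2X$. The amplitude equation implies $\alpha^2\le\max(\delta,\sup\lambda/q)\le C_0\delta$.

Consider the maximal interval on which $0<|Z|^2\le2C_0\delta$ and $\|w\|\le4|Z|$. There, Appendix A gives

$$\dot Z=Z\left[\Lambda_k(t)+\ell|Z|^2+O(\delta|Z|^2+\|w\|)\right], \tag{E1}$$

$$\|w_t-\Lambda(t)w\|_-\le C\left(\delta|Z|^2+|Z|\,\|w\|_+\right). \tag{E2}$$

By Eq. (E1), $|\tfrac{d}{dt}\log|Z||\le C\sqrt\delta$, so $Z$ cannot vanish in finite time. Also, $\operatorname{Re}\Lambda_j\le-|j|^3/2$ for $|j|\ge2k$. Pairing Eq. (E2) with $w$ in $H^4$ therefore gives

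$$\frac{d}{dt}\|w\|^2\le-\tfrac34\|w\|_+^2+C\delta^2|Z|^4 .$$

For $J=\|w\|/|Z|^2$ and small $\delta$, it follows that $\frac{d}{dt}J^2\le-\frac12J^2+C\delta^2$. Hence

$$J(t)\le J(0)e^{-t/4}+C\delta .$$

In particular,

$$\frac{\|w\|}{|Z|}=J|Z|\le2e^{(C\sqrt\delta-1/4)t}+C\delta|Z|\le3 .$$

Now set $W=|Z|^{-2}$. Equation (E1) becomes $\dot W=-2\lambda W+2q+O(\delta+J)$, so

$$e^{2\Gamma}W=X^{-2}+\int_0^te^{2\Gamma(s)}\left[2q+O(\delta)+O\big(J(0)e^{-s/4}\big)\right]ds .$$

Since $|\Gamma(s)|\le C\delta s$, the last term contributes at most $CJ(0)=C\|w(0)\|X^{-2}$. Both terms in the bracket of Eq. (6) are positive, so each error is small relative to one of them. Thus

$$W=\alpha^{-2}\left[1+O(\delta+\|v_0\|)\right].$$

This gives $|Z|^2\le\frac32C_0\delta$. Neither bound defining the interval can be reached, and $\|u\|$ stays small. The solution is therefore global, and Eq. (7) holds for all $t\ge0$. ∎
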